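\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}[definition]{Question}
\newtheorem*{remark}{Remark}

\subjclass[2020]{Primary 57K10}

\begin{document}

\title{The unavoidable knots above large shadows: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Medina and Salazar proved that if $m\ge 2$ is even, then any large enough reduced
shadow is a projection of the torus knot $T_{2,m+1}$, the twist knot $T_m$, or a
connected sum of $m$ trefoils. We give a short, self-contained proof, which also
shows that $108m^5$ crossings suffice.
\end{abstract}

\maketitle

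\section{Introduction}\label{sec:intro}

By a {\em shadow} we mean a smooth, oriented, closed plane curve whose only multiple
points are finitely many transverse double points, its {\em crossings}. To
{\em resolve} a shadow is to choose an overstrand at every crossing. If some such
choice produces a diagram of a knot $K$, then the shadow {\em resolves into} $K$. A
shadow is {\em reduced} if it remains connected after the removal of any one crossing
point.

\begin{question}\label{que:main}
What can be said about the knots into which a reduced shadow resolves, knowing only
that it has many crossings?
\end{question}

Three families of examples limit the possible answers. The usual shadow of the torus
knot $T_{2,m+1}$ yields nothing but torus knots $T_{2,j}$. The usual shadow of the
twist knot $T_m$, made of a clasp and $m$ half twists, yields nothing but twist
knots~\cite{fertility}. A connected sum of trefoil shadows yields nothing but
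connected sums of trefoils. (The unknot counts as a member of each family.) Medina and
Salazar~\cite{ms} proved that every sufficiently large reduced shadow resolves into a
large member of one of these families. Our purpose is to give a simpler proof of their
theorem, in the following explicit form.

\begin{theorem}\label{thm:main}
Let $m\ge 2$ be even, and let $S$ be a reduced shadow with at least $108m^5$
crossings. Then $S$ resolves into $T_{2,m+1}$, into $T_m$, or into a connected sum of
$m$ trefoils.
\end{theorem}

As in~\cite{ms}, knots are considered up to mirror image, and each trefoil in a
connected sum may have either handedness.

\subsection{Related work}

The proof in~\cite{ms}, which is the only earlier one known to us, introduces four
kinds of shadows and four corresponding patterns in Gauss codes. One of the patterns
is found using the three-colour Ramsey theorem and a further case analysis. To pass
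from patterns to knots, it adapts two arguments of Taniyama: the proof that nontrivial
reduced shadows resolve into a trefoil~\cite{taniyama} (see also~\cite{mrs}), and the
proof that two-component shadows with many mutual crossings resolve into large torus
links~\cite{taniyama2}. Here the structural analysis is replaced by a one-paragraph
greedy argument, and the topological steps are proved directly. Apart from textbook
knot theory, we only quote the Erd\H{o}s--Szekeres theorem~\cite{es}.

Several of our tools come from these papers. Lifting two arcs monotonically, and
recognizing the resulting braid by a linking number, is the method
of~\cite[Section~3]{ms}, which builds on~\cite{taniyama2}. The idea of collecting
trefoils from both open and closed subarcs is also from~\cite{ms}, as is
Observation~\ref{obs:sum}. Proposition~\ref{pro:trefoil} is a version for arcs of
Taniyama's trefoil theorem. It is phrased in terms of the underpass closure from
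Turaev's theory of knotoids~\cite{turaev}, and its proof erases closed subarcs as
in~\cite{mrs}. What we add is the reduction to induced matchings, the use of leftmost
points in Proposition~\ref{pro:row}, and a short treatment of the linking number that
also controls its sign.

For the problem of deciding whether a shadow resolves into a prescribed small knot,
see the recent paper of Alba and Salazar~\cite{as}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

The plan is the following. A large graph without isolated vertices has a vertex of
large degree or a large induced matching. We apply this to the interlacement graph of
the shadow. A vertex of large degree gives a torus knot or a twist knot, and a large
induced matching gives a connected sum of trefoils.

\subsection{Arcs, subshadows, and the interlacement graph}

We think of a shadow $S$ as a parametrized curve, so that each crossing is visited in
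two {\em passages}. An {\em arc} of $S$ is its restriction to a closed parameter
interval whose ends are not passages. Two arcs {\em overlap} if their parameter
intervals meet; arcs that do not overlap may still cross in the plane. Whenever it is
convenient we regard diagrams as drawn on the sphere. A self-homeomorphism of the
sphere does not change the knot they represent, up to mirror image.

Smoothing a crossing $x$ in accordance with the orientation splits $S$ into two
shadows, the {\em subshadows at $x$}. Each of them runs from one passage of $x$ to the
other.

\begin{definition}
Two crossings $a,b$ are {\em interlaced} if their passages occur along $S$ in the
cyclic order $a\,b\,a\,b$. The {\em interlacement graph} $G(S)$ has the crossings as
vertices and the interlaced pairs as edges. An arc or a subshadow {\em contains} an
interlaced pair if it contains all four of its passages.
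\end{definition}

The neighbours of $x$ in $G(S)$ are exactly the crossings between the two subshadows
at $x$. If there are none, then removing $x$ disconnects $S$. Hence the interlacement
graph of a reduced shadow has no isolated vertices.

\subsection{Large degrees and large induced matchings}

A set of edges in a graph is an {\em induced matching} if no two of them share an end
or are joined by an edge. The following lemmas are proved in
Sections~\ref{sec:degree} and~\ref{sec:matching}. Neither requires $S$ to be reduced.

\begin{lemma}\label{lem:degree}
Let $m\ge 2$ be even. If $G(S)$ has a vertex of degree at least $3m^2$, then $S$
resolves into $T_{2,m+1}$ or into $T_m$.
\end{lemma}

\begin{lemma}\label{lem:matching}
Let $k\ge 0$. If $G(S)$ has an induced matching with at least $3k$ edges, then $S$
resolves into a connected sum of $k$ trefoils.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
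By Lemma~\ref{lem:degree} we may assume that all degrees in $G(S)$ are less than
$3m^2$. Since $G(S)$ has no isolated vertices, it has at least $54m^5$ edges. Select
an edge $ab$, discard every edge with an end adjacent in $G(S)$ to $a$ or to $b$, and
repeat while edges remain. Each round discards fewer than $2(3m^2)^2=18m^4$ edges, so
there are at least $3m$ rounds. The selected edges form an induced matching, and
Lemma~\ref{lem:matching} applies with $k=m$.
\end{proof}

\section{Proof of Lemma~\ref{lem:degree}}\label{sec:degree}

A crossing between oriented curves $U$ and $V$ has {\em sign} $+1$ if the tangent
vectors of $U$ and $V$, in this order, form a positive basis, and sign $-1$ otherwise.
We write $U\cdot V$ for the sum of these signs, and recall that $U\cdot V=0$ if both
curves are closed. If $U$ and $V$ carry height functions that differ at each crossing
between them, then $\ell(U,V)$ denotes the sum of the signs of those crossings at
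which $U$ is higher. Monotone will always mean strictly monotone.

\begin{observation}\label{obs:ties}
Let $U$ and $V$ be nonoverlapping arcs, each with a prescribed downward direction.
Suppose that crossings $y_1,\ldots,y_r$ between them are met in this order going down
$U$, and also going down $V$. Then every choice of overstrands at $y_1,\ldots,y_r$ is
realized by monotone heights with the prescribed directions. Moreover, some such
heights satisfy $|\ell(U,V)|\ge r/2$.
\end{observation}

\begin{proof}
Take monotone heights that are tied at $y_1,\ldots,y_r$ and at no other crossing.
Small perturbations break each tie in either way without affecting the other
crossings. If we put $U$ on top at exactly the positive $y_i$, and then at exactly the
negative $y_i$, we obtain two values of $\ell(U,V)$ that differ by $r$.
\end{proof}

Let $x$ be a crossing of $S$, and call the subshadows at $x$ (in either order) $A$ and
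$B$. We regard them as arcs by deleting a small disk around $x$. Let $\varepsilon=+1$
if the directions in which $A$ and $B$ leave $x$ form a positive basis, and
$\varepsilon=-1$ otherwise.

\begin{definition}
A {\em lift at $x$} consists of a decreasing height function on $A$ and a monotone
height function on $B$ that differ at each crossing between $A$ and $B$. It is
{\em consistent} if the height decreases along $B$, and {\em reverse} if it increases.
Its {\em index} is $\varepsilon\,\ell(A,B)$.
\end{definition}

A lift at $x$ resolves all the crossings other than $x$, and $\ell(A,B)$ is the
linking number of the two-component link obtained by smoothing $x$.

\begin{proposition}\label{pro:lifts}
Let $m\ge 2$ be even.
\begin{enumerate}
\item[(a)] If $S$ has a consistent lift with $|\ell(A,B)|\ge m/2$, then $S$ resolves
into $T_{2,m+1}$.
\item[(b)] If $S$ has a reverse lift of index at least $m/2$ and a reverse lift of
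index at most $-m/2$, possibly at different crossings, then $S$ resolves into $T_m$.
\end{enumerate}
\end{proposition}

We first deduce the lemma.

\begin{proof}[Proof of Lemma~\ref{lem:degree}, assuming Proposition~\ref{pro:lifts}]
Suppose that $S$ does not resolve into $T_{2,m+1}$. By
Proposition~\ref{pro:lifts}(a),
\begin{equation}\label{eq:small}
|\ell(A,B)|<m/2\quad\text{for every consistent lift at every crossing of $S$.}
\end{equation}

Let $x$ have degree at least $3m^2$. By~\eqref{eq:small} and
Observation~\ref{obs:ties}, no $m$ of its neighbours appear in the same order along
both subshadows at $x$. The Erd\H{o}s--Szekeres theorem states that a sequence of more
than $(r-1)(s-1)$ distinct numbers has an increasing subsequence of length $r$ or a
decreasing subsequence of length $s$. Hence there are crossings $y_1,\ldots,y_{3m}$
that $S$ visits in the cyclic order
\[
x\;\,y_1\cdots y_{3m}\;\,x\;\,y_{3m}\cdots y_1 .
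\]
Cut $S$ into four consecutive arcs $P,L,Q,R$, where $L$ runs from just before to just
after the block $y_1\cdots y_{3m}$, and $R$ runs from just before to just after the
block $y_{3m}\cdots y_1$. By Observation~\ref{obs:ties} we can fix heights, decreasing
along $L$ and increasing along $R$, such that $w:=\ell(L,R)$ satisfies $|w|\ge 3m/2$.

Let $z$ be any crossing between $P$ and $Q$. Its passages cut these arcs as $P=B_2A_1$
and $Q=A_2B_1$, and the subshadows at $z$ are $A=A_1LA_2$ and $B=B_1RB_2$. Extend the
heights on $L$ and $R$ to a reverse lift at $z$ by placing the arcs in five layers,
which from top to bottom are
\[
A_1,\qquad B_2,\qquad L\cup R,\qquad A_2,\qquad B_1 .
\]
For this lift,
\[
\ell(A,B)=w+A_1\cdot B+(LA_2)\cdot B_1 .
\]
Each of the last two terms is less than $m/2$ in absolute value, by~\eqref{eq:small}.
Indeed, the consistent lift at $z$ with layers $A_1,\,B,\,LA_2$ has linking number
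$A_1\cdot B$, and the one with layers $A_1,\,B_1,\,LA_2,\,RB_2$ has linking number
$A\cdot B-(LA_2)\cdot B_1=-(LA_2)\cdot B_1$. Thus, for every $z$, the linking number
of our reverse lift has the sign of $w$ and absolute value greater than $m/2$.

Finally, the number $\varepsilon$ for this lift is the sign of $z$ as a crossing
between $P$ and $Q$. Up to short pieces without crossings, $P$ and $Q$ are closed
curves, namely subshadows at $y_1$ and at $y_{3m}$. So $P\cdot Q=0$. Since $P$ and $Q$
do cross, at $x$, they have crossings of both signs. Therefore $S$ has a reverse lift
of index greater than $m/2$ and one of index less than $-m/2$, and so it resolves into
$T_m$ by Proposition~\ref{pro:lifts}(b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:lifts}]
Given a lift, perturb it so that the height differences at the crossings between $A$
and $B$ are distinct, and then translate $B$ upwards. The crossings at which $A$ is
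higher switch one at a time until none is left, so the index moves to $0$ in steps of
$\pm1$. We may therefore assume that the inequalities in (a) and (b) are equalities.

A lift at $x$ gives two knots, one for each choice of overstrand at $x$. We claim that
this pair of knots depends only on the index and on whether the lift is consistent or
reverse, and not on the shadow. A reflection of the sphere changes the signs of both
$\varepsilon$ and $\ell(A,B)$, and so it preserves the index. Thus we may assume that
$\varepsilon=1$, and that the small disk around $x$ and the two strands in it are in a
fixed position. Let $\Delta$ be the complementary disk in the sphere. After rescaling
the heights and adjusting them near the ends of $A$ and $B$, the lift is a two-string
braid in $\Delta\times[0,1]$, in which the ends of each string depend only on the kind
of lift. Up to isotopy, two such braids differ by some number $t$ of full twists, and
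then their values of $\ell(A,B)$ differ by $\pm t$. So the index determines the braid,
and the claim follows.

It remains to recognize the usual diagrams of our knots as lifts. The usual diagram of
$T_{2,m+1}$ visits its crossings in the order $x\,y_1\cdots y_m\,x\,y_1\cdots y_m$. By
Observation~\ref{obs:ties}, it comes from a consistent lift at $x$, and so does the
diagram obtained by switching all its crossings. As $y_1,\ldots,y_m$ form a row of $m$
half twists between $A$ and $B$, one of these two lifts has index $m/2$ and the other
has index $-m/2$. This proves (a).

Since $m$ is even, the usual diagram of $T_m$ visits its crossings in the order
$x\,c\,y_1\cdots y_m\,c\,x\,y_m\cdots y_1$, where $x$ and $c$ form the clasp. Let $A$
be the subshadow at $x$ that passes through $c$. Switching all crossings if necessary,
we may assume that the first passage of $c$ is the overpass. By
Observation~\ref{obs:ties}, the diagram then comes from a reverse lift at $x$. Again
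$y_1,\ldots,y_m$ form a row of $m$ half twists between $A$ and $B$, so the index is
$m/2$ or $-m/2$. In (b) the shadow $S$ has reverse lifts of both indices, and so it
resolves into $T_m$.
\end{proof}

\begin{remark}
The two signs in (b) are not interchangeable. For a reverse lift, one choice at $x$
gives the unknot. By the skein relation, the other gives a knot whose Conway
polynomial has quadratic coefficient equal to minus the index. So only one of the
indices $\pm m/2$ produces $T_m$. In~\cite[Section~3]{ms} the two signs are treated as
analogous; the choice of $z$ in the proof of Lemma~\ref{lem:degree} takes care of this
point.
\end{remark}

\section{Proof of Lemma~\ref{lem:matching}}\label{sec:matching}

We use two standard facts. First, if a horizontal plane meets a knot transversally in
exactly two points, then the knot is a connected sum of the knots obtained by closing
its two halves with an arc in that plane. Second, a knot whose height has only one
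local minimum is trivial. In particular, every shadow resolves into the unknot.

\begin{observation}\label{obs:sum}
If the subshadows of $S$ at a crossing $x$ resolve into $K_1$ and $K_2$, then $S$
resolves into a connected sum of $K_1$ and $K_2$.
\end{observation}

\begin{proof}
Place $K_1$ above a horizontal plane and $K_2$ below it, and undo the smoothing at
$x$. Only the two strands through $x$ meet the plane, once each.
\end{proof}

\begin{proposition}\label{pro:row}
Let $k\ge1$. If $S$ has $2k-1$ pairwise nonoverlapping arcs, each containing an
interlaced pair, then $S$ resolves into a connected sum of $k$ trefoils.
\end{proposition}

\begin{proof}[Proof of Lemma~\ref{lem:matching}, assuming Proposition~\ref{pro:row}]
We use induction on $k$. For $k=0$ we resolve $S$ into the unknot, so let $k\ge 1$,
and let $M$ be the induced matching. Fix a starting point on $S$. For a crossing $a$
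covered by $M$, let $C_a$ be the parameter interval from the first passage of $a$ to
the second. Call $C_a$ {\em occupied} if it contains an edge of $M$. The {\em span} of
an edge $ab\in M$ is the interval $C_a\cup C_b$.

Consider an edge of $M$ not incident with $a$. Its two crossings are interlaced with
each other but not with $a$, so its four passages lie all inside $C_a$ or all outside
$C_a$. Now if two edges of $M$ have overlapping spans, then one of them has a passage
in the span of the other. Therefore:
\begin{quote}
($*$) if two edges of $M$ have overlapping spans, then $C_a$ is occupied for one of
their four crossings $a$.
\end{quote}

If no $C_a$ is occupied, we are done by applying Proposition~\ref{pro:row} to the
spans, slightly enlarged. Otherwise take a shortest occupied $C_a$, and suppose that
it contains $j\ge1$ edges of $M$. By ($*$) and minimality, the spans of these edges do
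not overlap. Let $i=\min\{k,\lceil j/2\rceil\}$. By Proposition~\ref{pro:row}, the
subshadow at $a$ traced by $C_a$ resolves into a connected sum of $i$ trefoils.

The other subshadow at $a$ resolves into a connected sum of $k-i$ trefoils. This is
clear if $i=k$. If $i<k$, this subshadow contains all but $j+1\le 2i+1\le 3i$ edges of
$M$. These edges still form an induced matching in its interlacement graph, so the
induction hypothesis applies. Observation~\ref{obs:sum} completes the proof.
\end{proof}

To prove Proposition~\ref{pro:row} we need to tie a trefoil in a single arc $J$. Once
the self-crossings of $J$ are resolved, its {\em underpass closure} is obtained by
joining its ends with a simple arc that passes under $J$ wherever they cross. The
resulting knot does not depend on the joining arc.

\begin{proposition}\label{pro:trefoil}
An arc $J$ that contains an interlaced pair can be resolved so that its underpass
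closure is a trefoil.
\end{proposition}

\begin{proof}
Suppose that $J'$ is obtained from $J$ by {\em trimming} an initial or a final
segment, or by {\em erasing} the part between the two passages of a self-crossing.
Then every underpass closure of $J'$ is an underpass closure of $J$. Indeed, an erased
part can be restored as an unknot above everything else, as in
Observation~\ref{obs:sum}. A trimmed segment can be restored below $J'$, descending as
it moves away from $J'$. The part of the closure of $J$ that lies below $J'$ then has
only one local minimum, and so contributes a trivial summand.

We may thus assume that no trimming or erasing reduces the number of self-crossings
while leaving some interlaced pair. Let $J$ visit an interlaced pair in the order
$a\,b\,a\,b$. The first and last of these passages are the first and last passages of
$J$ through self-crossings, as otherwise we could trim. Suppose that $J$ has a third
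self-crossing $y$. If $y$ is interlaced with $a$, we can trim the last passage of $b$.
If $y$ is interlaced with $b$, we can trim the first passage of $a$. In the remaining
case no passage of $a$ or $b$ lies between the passages of $y$, and we can erase at
$y$. So $a$ and $b$ are the only self-crossings.

The three pieces of $J$ between consecutive passages now form a theta graph with
vertices $a$ and $b$, and transversality at $a$ and $b$ dictates which faces contain
the two loose ends. Hence there is only one such arc $J$, up to a homeomorphism of the
sphere. Deleting a short underpass from the usual trefoil diagram leaves such an arc,
resolved as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:row}]
Call an arc {\em exposed} if it contains an interlaced pair and one of its ends can be
joined to infinity by a simple path that meets the arc nowhere else. We first find $k$
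nonoverlapping exposed arcs.

Let $I_1,\ldots,I_{2k-1}$ be the given arcs, in their order along $S$, and let $p$ be
the initial point of $I_1$. Choose the point at infinity in a face of $S$ incident
with $p$. Then $I_1$ is exposed. For $1\le i<k$, take the arc from the start of
$I_{2i}$ to the end of $I_{2i+1}$, and cut it at a leftmost point. (After a small
rotation of the plane, this point is not a crossing.) One of the two parts includes
$I_{2i}$ or $I_{2i+1}$, and the ray going left from the cut point shows that this part
is exposed.

Now cut $S$, starting at $p$, into consecutive arcs $J_1,\ldots,J_r,J_{r+1}$, so that
the $k$ chosen arcs are among $J_1,\ldots,J_r$ and $J_{r+1}$ is very short. Take $r$
large boxes stacked one below another. For $i\le r$ we will lift $J_i$ to a string
that runs from the top to the bottom of the $i$-th box, and we let $J_{r+1}$ climb
back to the top of the stack. Since $J_{r+1}$ lies on the unbounded face, it can be
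pulled sideways out of the boxes. So the resulting knot is a connected sum of knots
$K_1,\ldots,K_r$, where $K_i$ is obtained by joining the ends of the $i$-th string
with any simple arc on the boundary of its box.

If $J_i$ is not one of the chosen arcs, let its string descend monotonically, so that
$K_i$ is trivial. Suppose that $J_i$ is a chosen arc whose path to infinity leaves
from its initial point. Route the joining arc along the top of the box over this path,
then down the side, and then along the bottom, keeping its projection simple. Only the
part on the bottom crosses $J_i$ in projection, so $K_i$ is the underpass closure of
$J_i$. By Proposition~\ref{pro:trefoil} we can make it a trefoil. If the path leaves
from the final point of $J_i$, the same argument applies with top and bottom
interchanged. Thus $k$ of the summands are trefoils, and the others are trivial.
\end{proof}

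\section{Open questions}

Let $n(m)$ be the least integer that can replace $108m^5$ in Theorem~\ref{thm:main}.
For even $m\ge4$, consider a connected sum of $m-1$ copies of the usual shadow of
$T_{2,m-1}$. This shadow is reduced, and each of its resolutions has at most $m-1$
prime summands, all with crossing number at most $m-1$. Hence
$(m-1)^2<n(m)\le 108m^5$. Is $n(m)=O(m^2)$?

Medina and Salazar~\cite{ms} ask whether the number of distinct knots above a reduced
shadow with $n$ crossings is always at least linear in $n$. The knots that
Theorem~\ref{thm:main} provides for different even values of $m$ are distinct, so this
number is at least $\lfloor\frac12(n/108)^{1/5}\rfloor$. By the previous example, this
way of counting cannot give more than order $\sqrt n$. Which further families of knots
would have to be used to reach a linear bound?

\end{document}
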